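\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,bbm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbbm 1}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\conv}{conv}
\allowdisplaybreaks

\begin{document}
\title[Sparse domination for spline systems]{Sparse domination for multivariate orthogonal spline systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that maximal sign transforms of orthogonal series of tensor product
splines are dominated pointwise by averages of sparse operators, for every
order, every dimension and arbitrary nested partitions. This gives the weak
type $(1,1)$ inequality with $A_1$ weights, and a bound in $L^p(w)$ with the
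optimal power of the $A_p$ characteristic. Muckenhoupt's condition over
rectangles is necessary and sufficient for these inequalities to hold uniformly
in the partitions.
\end{abstract}
\maketitle

\section{Introduction}
This article is about pointwise and weighted estimates for orthogonal series of
tensor product splines. Such estimates are modelled on martingale inequalities,
so we recall those first.

Let $(dX_n)$ be the differences of the martingale $X_n=\mathbb E(f|\mathscr F_n)$
and let $|\varepsilon_n|\le1$. Burkholder \cite{Bu66} proved that the maximal
transform $\sup_n|\sum_{j\le n}\varepsilon_j dX_j|$ is of weak type $(1,1)$.
For atomic filtrations, Lacey \cite{La} strengthened this to the pointwise bound
\begin{equation}\label{eq:lacey}
 \sup_n\Big|\sum_{j\le n}\varepsilon_j dX_j\Big|
 \le C\sum_{S\in\mathcal S}\av{|f|}{S}\one_S .
\end{equation}
Here $\av{\cdot}{S}$ is the average over $S$, and $\mathcal S$ is a sparse
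family of atoms that depends on $f$. No regularity of the filtration is needed.
Inequality \eqref{eq:lacey} implies the sharp weighted bounds of Thiele, Treil
and Volberg \cite{TTV}. It is the martingale counterpart of the results of
Hyt\"onen \cite{Hy} and Lerner \cite{Le} on Calder\'on--Zygmund operators.

Now let $\mathscr F_n$ be generated by a partition of an interval into finitely
many subintervals. Replace the conditional expectation by the orthogonal
projector $P_n$ onto the space $S_k(\mathscr F_n)$ of splines of order $k$.
Inserting one knot at a time produces an orthonormal spline system, about which
the following is known.
\begin{enumerate}
\item The $P_n$ are uniformly bounded on $L^1$ \cite{Sh}, and $P_nf$ converges
almost everywhere if the knots are dense \cite{PS}.
\item The system is unconditional in $L^p$, $1<p<\infty$, for arbitrary knots.
See \cite{GK} for $k=2$ and \cite{P14} for all $k$.
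\item Kamont and Keryan obtained the weak type inequality under a regularity
condition on the knots; see \cite[Section 1]{P22}. For spline wavelets, whose
knots are equally spaced, weighted estimates go back to Garc\'ia-Cuerva and
Kazarian \cite{GCK}.
\end{enumerate}

On a $d$-dimensional rectangle, Passenbrunner \cite{P22} constructed orthonormal
systems $(f_j)$ of tensor product splines adapted to a filtration by product
partitions. His main result \cite[Theorem 4.2]{P22} says that
\[
 T^*f=\sup_n\Big|\sum_{j\le n}\varepsilon_j\langle f,f_j\rangle f_j\Big|
\]
is of weak type $(1,1)$ under two geometric conditions. Neighbouring B-spline
supports must have comparable lengths ($k$-regularity), and no direction may be
neglected for too many refinements (direction $k$-regularity).

We prove the analogue of \eqref{eq:lacey} with no condition on the filtration
(Theorem~\ref{thm:main}): the function $T^*f$ is dominated pointwise by a convex
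combination of sparse operators. The sparse families consist of rectangles that
are unions of atoms, and rectangles crossed by $s$ knots are damped by a factor
that is exponentially small in $s$. Writing $[w]_{A_p}$ for the Muckenhoupt
characteristic over axis-parallel rectangles, we deduce
\begin{align}
 \lambda\, w(\{T^*f>\lambda\})&\le C\,[w]_{A_1}\log(e+[w]_{A_1})\,\|f\|_{L^1(w)},
 \label{eq:weakintro}\\
 \|T^*f\|_{L^p(w)}&\le C_p\,[w]_{A_p}^{\max(1,1/(p-1))}\|f\|_{L^p(w)},
 \qquad 1<p<\infty .\label{eq:strongintro}
\end{align}
The constants do not depend on the filtration. The exponent in
\eqref{eq:strongintro} cannot be lowered for any filtration with dense knots,
and no weight outside $A_p$ admits such inequalities uniformly over all
filtrations (Theorem~\ref{thm:sharp}). The case $w=1$ of \eqref{eq:weakintro} is
the inequality of \cite{P22} without its two regularity conditions. We do not
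know of earlier sparse or weighted estimates for arbitrary knots, even for $d=1$
and $k=2$.

Two negative results put this in context. Sparse domination fails for the strong
maximal function \cite{BCOR}, and our rectangles may have any eccentricity. It
also fails, in its usual form, for Haar shifts on irregular filtrations
\cite{CPW}, and the tails of orthogonal splines behave like such shifts. We avoid
the first obstruction by passing to nested families of rectangles. For the second
we show that little of an orthogonal spline passes through a short overlap of
B-spline supports (Lemma~\ref{lem:chain}). The stopping argument for bilinear
forms is in the spirit of \cite{CDO}, and the use of random grids is in the
spirit of \cite{Hy}. Martingale methods were applied to piecewise linear systems
in \cite{KM}.

Section~\ref{sec:prelim} contains the univariate estimates.
Section~\ref{sec:tensor} describes the multivariate systems and the families of
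rectangles. In Section~\ref{sec:main} we state the main theorem and derive its
consequences, and in Section~\ref{sec:proof} we prove it.

\section{Preliminaries}\label{sec:prelim}
Intervals are closed on the left and open on the right, and rectangles are
products of intervals. We write $\conv(A,B)$ for the smallest rectangle
containing $A$ and $B$. Constants implicit in $\lesssim$ depend only on the
dimension, the spline orders and, from Section~\ref{sec:tensor} on, the
constants in \eqref{eq:loc}. In this section $I$ is an interval and $k$ is a
positive integer.

\subsection{Spline spaces}
Let $\mathscr F$ be generated by a finite partition of $I$ into intervals. The
space $S_k(\mathscr F)$ consists of the $C^{k-2}$ functions that are polynomials
of degree less than $k$ on each atom. List the knots as
\[
 t_1=\dots=t_k<t_{k+1}<\dots<t_r<t_{r+1}=\dots=t_{r+k},
\]
where the repeated knots are the endpoints of $I$. The B-splines $N_1,\dots,N_r$
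form a basis of $S_k(\mathscr F)$. They are non-negative and sum to one. The
function $N_i$ vanishes outside $F_i=[t_i,t_{i+k})$ and has integral $|F_i|/k$.

Put $H_i=\sum_{l\ge i}N_l$ and $O_i=[t_i,t_{i+k-1})$. For $2\le i\le r$, the
function $H_i$ is the distribution function of a probability measure on
$[t_i,t_{i+k-1}]$. If $k\ge2$, its density is $(k-1)/|O_i|$ times a B-spline of
order $k-1$. Hence, for all $k$ and $i$,
\begin{equation}\label{eq:H}
 |O_i|N_i(y)\le|O_i|H_i(y)\le(k-1)(y-t_i),\qquad y\ge t_i .
\end{equation}

Let $G=(\langle N_i,N_j\rangle)$ be the Gram matrix and $(a_{ij})$ its inverse.

\begin{thm}[\cite{PS}]\label{thm:PS}
There is $q\in(0,1)$, depending only on $k$, such that
$|a_{ij}|\lesssim q^{|i-j|}/|\conv(F_i,F_j)|$.
\end{thm}

The matrix $G$ is totally positive, so the following lemma from \cite{BJP}
applies to it (see also \cite[Lemma 2.6]{P22}).

\begin{lem}\label{lem:tp}
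Let $\mathbf m$ be an interval of indices and let $(a^{\mathbf m}_{ij})$ be the
inverse of $(G_{ij})_{i,j\in\mathbf m}$. Then
$0\le(-1)^{i+j}a^{\mathbf m}_{ij}\le(-1)^{i+j}a_{ij}$ for $i,j\in\mathbf m$.
\end{lem}

\subsection{Knot insertion}
Let $(\mathscr F_n)_{n=0}^{\bar n}$ be a filtration on $I$ in which each step
either changes nothing or inserts one new knot $\tau_n$. Consider a step of the
second kind. We omit the index $n$ from objects that belong to $\mathscr F_n$,
and write $\tau=t_\mu$. Set
\[
 \alpha_i=\frac{\tau-t_i}{t_{i+k}-t_i}\quad(\mu-k\le i\le\mu),\qquad
 \alpha_i=1\quad(i<\mu-k),\qquad\alpha_i=0\quad(i>\mu).
\]
This sequence is non-increasing, with $\alpha_{\mu-k}=1$ and $\alpha_\mu=0$.
B\"ohm's formula \cite{Bo}, and its sum over the indices, read
\begin{equation}\label{eq:boehm}
 N_{n-1,i}=\alpha_iN_i+(1-\alpha_{i+1})N_{i+1},\qquad
 H_{n-1,i}=\alpha_iH_i+(1-\alpha_i)H_{i+1}.
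\end{equation}

\begin{lem}\label{lem:random}
There are random points $\xi_{n,1}\le\xi_{n,2}\le\cdots$ such that
\[
 N_{n,i}=\mathbb E\,\one_{[\xi_{n,i},\xi_{n,i+1})},\qquad
 [\xi_{n,i},\xi_{n,i+1})\subset F_{n,i}.
\]
Let $Z_n$ consist of the points $\xi_{n,i}$ and the knots of $\mathscr F_n$.
Almost surely, $Z_{n-1}\subset Z_n$ and $\tau_n\notin Z_{n-1}$. Moreover, if an
interval between two knots of $\mathscr F_n$ has at most $s$ knots in its
interior, then it has at most $2s+k$ points of $Z_n$ in its interior.
\end{lem}
\begin{proof}
The first and the last point are the endpoints of $I$. We arrange that every
other $\xi_{n,i}$ has distribution function $H_{n,i}$. At time $\bar n$, take the
$\theta$-quantiles of the functions $H_{\bar n,i}$ for one uniformly distributed
$\theta$. They increase with $i$ because $H_i\ge H_{i+1}$. Going backwards
through a knot insertion, independently let $\xi_{n-1,i}$ be $\xi_{n,i}$ with
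probability $\alpha_i$, and $\xi_{n,i+1}$ otherwise. This preserves the order,
and \eqref{eq:boehm} gives the correct distributions.

The formula for $N_{n,i}=H_{n,i}-H_{n,i+1}$ follows. The inclusion and the count
follow from $\xi_{n,i}\in[t_i,t_{i+k-1}]$. Finally, the inner points
$\xi_{n-1,i}$ have continuous distributions if $k\ge2$, and they are knots of
$\mathscr F_{n-1}$ if $k=1$. So they differ from $\tau_n$ almost surely.
\end{proof}

\subsection{Orthogonal spline functions}
At a step that inserts a knot, let $\phi_n=\sum_ic_iN_i$ be a unit vector in
$S_k(\mathscr F_n)$ orthogonal to $S_k(\mathscr F_{n-1})$. Put
$\beta_l=\langle\phi_n,N_l\rangle$. Choose $\kappa$ with
$\alpha_\kappa\ge1/2\ge\alpha_{\kappa+1}$. Let $o=o(n)$ be whichever of
$\kappa,\kappa+1$ gives the shorter support, and set $J=J_n=F_o$. This is a
variant of the characteristic interval of \cite{GK,P14}. Its closure contains
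$\tau$. The last estimate in the next lemma is essentially in \cite{P14}.

\begin{lem}\label{lem:phi}
For $\mu-k\le l\le\mu$ we have $|F_l|\ge|J|/2$ and $|\beta_l|\lesssim|J|^{1/2}$,
and all other $\beta_l$ vanish. If $l<i\le o$, then
$|\beta_l|\lesssim(1-\alpha_i)|J|^{1/2}$. For every $i$,
\begin{equation}\label{eq:c}
 |c_i|\lesssim\frac{q^{|i-o|}|J|^{1/2}}{|\conv(J,F_i)|}.
\end{equation}
\end{lem}
\begin{proof}
For $\mu-k\le l\le\kappa$ we have
$|F_l|\ge\tau-t_\kappa=\alpha_\kappa|F_\kappa|\ge|J|/2$. The case
$\kappa<l\le\mu$ is symmetric.

By \eqref{eq:boehm}, $\alpha_l\beta_l+(1-\alpha_{l+1})\beta_{l+1}=0$. Thus
$\beta_l=0$ outside $[\mu-k,\mu]$. The same relation gives
$|\beta_l|\le2(1-\alpha_{l+1})|\beta_{l+1}|$ for $l\le\kappa$, and
$|\beta_{l+1}|\le2|\beta_l|$ for $l\ge\kappa$. Since
$|\beta_o|\le\|N_o\|_2\le|J|^{1/2}$, both bounds on $\beta_l$ follow.

Finally, $c_i=\sum_la_{il}\beta_l$, and $|\conv(J,F_i)|\le3|\conv(F_l,F_i)|$ for
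$\mu-k\le l\le\mu$. So \eqref{eq:c} follows from Theorem~\ref{thm:PS}.
\end{proof}

\begin{lem}\label{lem:pack}
Let $t\in\overline I$, $\eta>0$ and $s\ge0$. Consider the $n$ for which
$J_n\subset[t-\eta,t+\eta]$ and at most $s$ knots of $\mathscr F_n$ lie strictly
between $t$ and $\tau_n$. The sum of $|J_n|$ over these $n$ is
$\lesssim(1+s)\eta$.
\end{lem}
\begin{proof}
The case $\tau_n=t$ occurs at most once, so by symmetry we may assume
$\tau_n>t$. Let $z_{n,1}\le z_{n,2}\le\cdots$ be the knots of $\mathscr F_n$ to
the right of $t$, with the endpoint of $I$ repeated indefinitely. The sum
$\sum_{l\le s+k+1}\min(z_{n,l}-t,2\eta)$ is at most $2(s+k+1)\eta$ and is
non-increasing in $n$. At each of the times considered it decreases by
\[
 \min(z_{n,s+k+2}-t,2\eta)-(\tau_n-t)\ge\min(|F_\mu|,\eta)\ge|J_n|/2 .\qedhere
\]
\end{proof}

For integers $u$ such that $o+u$ is the index of a B-spline, define
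\[
 V_{n,u}=\conv(J,F_{o+u}),\qquad e_{n,0}=|J|^{-1/2},\qquad
 e_{n,u}=q^{-|u|}|c_{o+u}|\quad(u\ne0).
\]
Then \eqref{eq:c} says that
\begin{equation}\label{eq:e}
 e_{n,u}\lesssim|J_n|^{1/2}/|V_{n,u}| .
\end{equation}
Used alone, \eqref{eq:e} would lose a logarithm in the following sum.

\begin{lem}\label{lem:chain}
Fix integers $u,v$ and a point $t$, and put $W_n=V_{n,u}\cup V_{n,v}$. Let
$\mathcal N$ be the set of $n$ such that $t$ is the left endpoint of $V_{n,u}$
and more than half of $W_n$ lies to the left of $t$. Then, for almost every $y$,
\[
 \sum_{n\in\mathcal N}e_{n,u}\,e_{n,v}\,|W_n|\,N_{n,o(n)+u}(y)\lesssim1+|u| .
\]
The same holds with left and right interchanged.
\end{lem}
\begin{proof}
Write $i=o+u$, $j=o+v$, $V=V_{n,u}$ and $W=W_n$. The assumption gives
$j<\min(i,o)$ and $t-t_j>|W|/2$. We may assume $\eta:=y-t>0$. Only the $n$ with
$y\in V$ contribute, and for those $|V|\ge\eta$.

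\textsc{Case 1:} $u>0$. Here $t=t_o$. We have
$N_i(y)\le H_{o+1}(y)\lesssim\min(1,\eta/|J|)$. Indeed, if $\eta<|J|/2$, then
either $y<t_{o+1}$, or $|O_{o+1}|>|J|/2$ and \eqref{eq:H} applies. By
\eqref{eq:e}, the $n$th term is therefore
\[
 \lesssim\frac{|J|}{|V|}\min\Big(1,\frac{\eta}{|J|}\Big)
 \le\min\Big(\frac{|J|}{\eta},\frac{\eta}{|J|}\Big).
\]
By Lemma~\ref{lem:pack}, boundedly many $n\in\mathcal N$ have $|J_n|$ in a given
dyadic range. So the sum is bounded.

\textsc{Case 2:} $u\le0$. Here $t=t_i$ and $V=[t_i,t_{o+k})$. We claim that
\begin{equation}\label{eq:neck}
 e_{n,v}|W|\lesssim|J|^{1/2}\Big(\frac{|O_i|}{|V|}+1-\alpha_i\Big).
\end{equation}
Solve the equations $\sum_mG_{lm}c_m=\beta_l$, $l<i$, for $c_1,\dots,c_{i-1}$.
By Lemma~\ref{lem:tp},
\[
 |c_j|\le\sum_{l<i}|a_{jl}|\Big(|\beta_l|+\sum_{m\ge i}G_{lm}|c_m|\Big).
\]
Only $l\ge i-k$ contribute. For these $l$ we have $|\conv(F_j,F_l)|\ge t_i-t_j$,
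and hence $|a_{jl}|\lesssim q^{i-j}/|W|$. If $\beta_l\ne0$, then $o-i<k$, so
Lemma~\ref{lem:phi} gives $|\beta_l|\lesssim q^{o-i}(1-\alpha_i)|J|^{1/2}$. If
$G_{lm}\ne0$, then $m<i+k-1$ and $G_{lm}\le t_{i+k-1}-t_m$. In that case
\eqref{eq:c} gives
\[
 G_{lm}|c_m|\lesssim q^{o-i}|J|^{1/2}\frac{t_{i+k-1}-t_m}{t_{o+k}-t_m}
 \le q^{o-i}|J|^{1/2}\frac{|O_i|}{|V|}.
\]
This proves \eqref{eq:neck}.

By \eqref{eq:neck}, \eqref{eq:e} and \eqref{eq:H}, the $n$th term is
\[
 \lesssim\frac{|J|\,\eta}{|V|^2}+(1-\alpha_i)N_i(y).
\]
To sum the first expression, group the $n$ by the dyadic size of $|V|\ge\eta$.
Lemma~\ref{lem:pack} then gives $\lesssim1+|u|$. For the second, note that $t$ is
an inner knot and that $\tau\ge t$. From the time $t$ is inserted, follow the
function $H_{n,i}$ whose index satisfies $t_i=t$. By \eqref{eq:boehm}, an
insertion to the left of $t$ leaves this function unchanged, and an insertion to
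the right increases it by $(1-\alpha_i)N_i$. It takes values in $[0,1]$, so the
second expression sums to at most $2$.

The mirrored statement follows by reflecting $I$.
\end{proof}

\section{Orthonormal tensor spline functions}\label{sec:tensor}
Let $I=I^1\times\dots\times I^d$, $k=(k_1,\dots,k_d)$ and
$\bar k=\max k_\delta$. Let
$\mathscr F_n=\mathscr F_n^1\otimes\dots\otimes\mathscr F_n^d$ be an interval
filtration in the \emph{standard form} of \cite{P22}. This means that
$\mathscr F_0$ is trivial and that step $n$ inserts one knot in one direction
$\delta(n)$. We fix a final time $\bar n$. No constant will depend on it, so the
norm inequalities extend to infinite filtrations by monotone convergence.

\subsection{The systems}
Let $(f_{0,m})_m$ be an orthonormal basis of the polynomial space
$S_k(\mathscr F_0)$. For $n\ge1$, let $\phi_n$ be the orthogonal spline function
in direction $\delta(n)$. Let $N'_{n,\bi}$ be the tensor product B-splines of
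$\mathscr F_n$ in the other $d-1$ variables, with supports $F'_{n,\bi}$. Choose
an orthonormal basis $D_{n,m}=\sum_{\bi}b_{m,\bi}N'_{n,\bi}$ of their span, and
put $f_{n,m}=\phi_n\otimes D_{n,m}$. For $d=1$ the primed factors are absent and
their measures are read as $1$.

We require the bases to be localized, in the sense that
\begin{equation}\label{eq:loc}
 \sum_m|b_{m,\bi}b_{m,\bj}|\le
 C_0\frac{q^{|\bi-\bj|_1}}{|\conv(F'_{n,\bi},F'_{n,\bj})|}
\end{equation}
for fixed $C_0$ and $q<1$. After enlarging $q$, we use the same number in
Theorem~\ref{thm:PS} for all directions.

In \cite{P22}, the $D_{n,m}$ are obtained by orthogonalizing the B-splines
direction by direction. Suppose that in each direction the indices already used
always form an interval, as they do when one proceeds from left to right. By
Lemma~\ref{lem:tp}, each univariate function obtained has coefficients of
alternating sign. The sum in \eqref{eq:loc} is then exactly the product over the
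directions of the numbers $|a_{ij}|$. So \eqref{eq:loc} holds \emph{for every
filtration}, with constants depending only on $k$. If $\bar k\le2$, the Gram
matrices are tridiagonal and the same argument covers every order of
orthogonalization.

\begin{remark}
All orders of orthogonalization are admitted in \cite{P22}. The proofs there
rest on the bound of Theorem~\ref{thm:PS} for the subfamilies of B-splines that
occur. That bound implies \eqref{eq:loc}, with $q^{1/2}$ in place of $q$, by the
computation in \cite[Proposition 3.1]{P22}. It is derived from
\cite[Lemma 2.7]{P22}, which extends Lemma~\ref{lem:tp} to arbitrary index sets.
As stated in the arXiv version, this extension fails for the matrix
$(2^{-|i-j|})_{i,j\le3}$ and $\mathbf m=\{1,3\}$. We therefore make
\eqref{eq:loc} part of the definition. We do not know whether it holds for every
order of orthogonalization when $\bar k\ge3$.
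\end{remark}

\subsection{Windows and sparse families}
An interval in direction $\delta$ is an \emph{$(n,s)$-window} if its endpoints
are knots of $\mathscr F_n^\delta$ and at most $s$ such knots lie in its
interior. A rectangle is an $(n,s)$-window if all its sides are. Let
$\mathcal R_s$ be the finite set of rectangles that are $(n,s)$-windows for some
$n\le\bar n$, and put
\[
 M_sf=\max_{R\in\mathcal R_s}\av{|f|}{R}\one_R .
\]

A family $\mathcal S$ of rectangles is \emph{nested} if, of any two members that
meet, one contains the other. It is \emph{sparse} if it is nested and, for each
$S\in\mathcal S$, the set $E_S=S\setminus\bigcup\{S'\in\mathcal S:S'\subsetneq S\}$
has measure at least $|S|/2$. For $f,g\ge0$ let
\[
 \Sigma_s(f,g)=\max_{\mathcal S\subset\mathcal R_s\text{ sparse}}\
 \sum_{S\in\mathcal S}|S|\av fS\av gS .
\]

The first lemma is the covering argument of \cite[Section 5.2]{P22}.

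\begin{lem}\label{lem:cover}
A point lies in at most $(s+1)^{2d}$ maximal members of any subfamily of
$\mathcal R_s$.
\end{lem}
\begin{proof}
Attach to each member a time at which it is a window. If it contains $x$, record
for each direction how many interior knots of that time are $\le x_\delta$, and
how many are $>x_\delta$. Of two members with the same record, the later one is
contained in the earlier one.
\end{proof}

A family of sets $V_\ell$ with attached times $n_\ell$ is \emph{ordered} if
$V_{\ell'}\subset V_\ell$ whenever the two sets meet and $n_\ell\le n_{\ell'}$.
Products of ordered families with the same times are ordered, and ordered
families are nested.

\begin{lem}\label{lem:select}
Let $V_\ell$, $\ell\in\mathcal L$, be finitely many $(n_\ell,s)$-windows in one
direction, and let $x_\ell\ge0$. There is $\mathcal L'\subset\mathcal L$ such
that $(V_\ell)_{\ell\in\mathcal L'}$ is ordered and
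$\sum_{\mathcal L}x_\ell\le e(s+2)^2\sum_{\mathcal L'}x_\ell$.
\end{lem}
\begin{proof}
Mark each knot independently with probability $1/(s+2)$. Keep $\ell$ if both
endpoints of $V_\ell$ are marked and its interior knots of time $n_\ell$ are not.
This has probability at least $e^{-1}(s+2)^{-2}$. If $\ell,\ell'$ are kept and
$n_\ell\le n_{\ell'}$, then no endpoint of $V_\ell$ lies in the interior of
$V_{\ell'}$. So the kept family is ordered. Choose an outcome for which the kept
sum is at least its mean.
\end{proof}

Given $f,g\ge0$, put $K=4(s+1)^{2d}$. For $S\in\mathcal R_s$, let $\Omega_S$ be
the union of all $R\in\mathcal R_s$ with $R\subset S$ for which
$\av fR>K\av fS$ or $\av gR>K\av gS$. Lemma~\ref{lem:cover} gives
$|\Omega_S|\le|S|/2$. By definition,
\begin{equation}\label{eq:stop}
 R\in\mathcal R_s,\ R\subset S,\ R\not\subset\Omega_S
 \quad\Longrightarrow\quad \av fR\le K\av fS,\ \ \av gR\le K\av gS .
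\end{equation}

\begin{lem}\label{lem:stop}
Let $(R_\ell)_{\ell\in\mathcal L}$ be a nested family in $\mathcal R_s$. It
contains a sparse family $\mathcal S$ such that the sets
\[
 \mathcal L_S=\{\ell:R_\ell\subset S,\ R_\ell\not\subset\Omega_S\},\qquad
 S\in\mathcal S,
\]
partition $\mathcal L$. An index $\ell$ belongs to $\mathcal L_S$ for the
smallest $S\in\mathcal S$ containing $R_\ell$.
\end{lem}
\begin{proof}
Start with the maximal $R_\ell$. Whenever $S$ has been chosen, also choose the
maximal $R_\ell$ contained in $\Omega_S$.
\end{proof}

\section{Sparse domination and weighted inequalities}\label{sec:main}
Order the pairs $(n,m)$, $0\le n\le\bar n$, lexicographically. For numbers
$|\varepsilon_{n,m}|\le1$ put
\[
 T^*f=\max_{(n',m')}\Big|\sum_{(n,m)\le(n',m')}
 \varepsilon_{n,m}\langle f,f_{n,m}\rangle f_{n,m}\Big|,\qquad \rho=q^{1/2}.
\]

\begin{thm}\label{thm:main}
Let $(\mathscr F_n)$ be any interval filtration in standard form, and let
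$(f_{n,m})$ be a system as in Section~\ref{sec:tensor}. For every $f\in L^1(I)$
there are finitely many integers $s_j\ge0$, sparse families
$\mathcal S_j\subset\mathcal R_{s_j}$ and numbers $\theta_j\ge0$ with
$\sum_j\theta_j=1$, such that
\[
 T^*f\lesssim\sum_j\theta_j\,\rho^{s_j}\sum_{S\in\mathcal S_j}\av{|f|}{S}\one_S
 \qquad\text{almost everywhere.}
\]
\end{thm}

A \emph{weight} is an integrable function $w>0$ on $I$. For $1<p<\infty$ put
$\sigma=w^{1-p'}$, and define
\[
 [w]_{p,s}=\max_{R\in\mathcal R_s}\av wR\av\sigma R^{\,p-1},\qquad
 [w]_{1,s}=\max_{R\in\mathcal R_s}\av wR\|1/w\|_{L^\infty(R)} .
\]
Taking the supremum over all rectangles in $I$ instead gives $[w]_{A_p}$. Since
$[w]_{p,s}\le[w]_{A_p}$, the next theorem contains \eqref{eq:weakintro} and
\eqref{eq:strongintro}.

\begin{thm}\label{thm:weights}
For every weight $w$, every $\lambda>0$ and $1<p<\infty$,
\begin{align}
 \lambda\,w(\{T^*f>\lambda\})&\lesssim
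 \sup_s\big(\rho^{s/4}[w]_{1,s}\log(e+[w]_{1,s})\big)\,\|f\|_{L^1(w)},
 \label{eq:weak}\\
 \|T^*f\|_{L^p(w)}&\lesssim_p
 \sup_s\big(\rho^{s}[w]_{p,s}^{\max(1,1/(p-1))}\big)\,\|f\|_{L^p(w)} .
 \label{eq:strong}
\end{align}
\end{thm}

In particular, if the knots are dense in every direction, then $(f_{n,m})$ is an
unconditional basis of $L^p(w)$ for all $w\in A_p$, $1<p<\infty$.

\begin{proof}
We adapt the arguments for dyadic sparse operators from \cite{Mo} and
\cite{DLR}. Let $f\ge0$.

For \eqref{eq:strong}, let $\mathcal S\subset\mathcal R_s$ be sparse and put
$A=[w]_{p,s}$. For $S\in\mathcal S$, set $X=w(S)/w(E_S)\ge1$ and
$Y=\sigma(S)/\sigma(E_S)\ge1$. H\"older's inequality gives
$|S|\le2w(E_S)^{1/p}\sigma(E_S)^{1/p'}$, so $X^{1/p}Y^{1/p'}\le2A^{1/p}$.
Therefore
\begin{align*}
 \frac{w(S)\sigma(S)}{|S|}
 &\le A^{1/p}X^{1/p'}Y^{1/p}\,w(E_S)^{1/p'}\sigma(E_S)^{1/p}\\
 &\lesssim_p A^{\max(1,1/(p-1))}\,w(E_S)^{1/p'}\sigma(E_S)^{1/p}.
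\end{align*}
Apply H\"older's inequality, and then Doob's inequality for the nested family
$\mathcal S$ with the measures $\sigma$ and $w$. This gives
\[
 \sum_{S\in\mathcal S}|S|\av fS\av gS\lesssim_p
 A^{\max(1,1/(p-1))}\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)} .
\]
Theorem~\ref{thm:main} now yields \eqref{eq:strong}.

For \eqref{eq:weak}, normalize $\|f\|_{L^1(w)}=1$ and let $B$ be the supremum on
the right. Put $\lambda_s=\epsilon\lambda\rho^{-s/2}$ with a small constant
$\epsilon$, and $\Omega=\bigcup_s\{M_sf>\lambda_s\}$. By Lemma~\ref{lem:cover},
\[
 w(\Omega)\le\sum_s(s+1)^{2d}[w]_{1,s}/\lambda_s\lesssim B/(\epsilon\lambda).
\]
Let $E=\{T^*f>\lambda\}\setminus\Omega$. By Theorem~\ref{thm:main}, there are $s$
and a sparse family $\mathcal S\subset\mathcal R_s$ with
\[
 \lambda w(E)\lesssim\rho^s\sum_{S\in\mathcal S}\av fS\,w(S\cap E).
\]
Only $S$ with $0<\av fS\le\lambda_s$ contribute. Put $A=[w]_{1,s}$, and for
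$j\ge0$ let $\mathcal S^{(j)}$ consist of the $S$ with
$2^{-j-1}<\av fS/\lambda_s\le2^{-j}$.

For $S\in\mathcal S^{(j)}$, the members of $\mathcal S^{(j)}$ two generations
below $S$ cover at most a quarter of $S$. So they carry at most half of
$\int_Sf$. The remaining parts of the sets $S$ overlap at most twice. Hence the
sum over $\mathcal S^{(j)}$ is at most $4A$. We use this for $j\le4\log_2A$.

For larger $j$, put $b_j=\sum_{S\in\mathcal S^{(j)}}\one_S$. Since
$w(E_S)\ge w(S)/(2A)$, we have, for integers $m\ge0$,
\[
 w(\{b_j>m\})\le e^{-m/(2A)}w(\{b_j>0\})\le e^{-m/(2A)}\,2^{j+1}A/\lambda_s .
\]
Splitting $b_j$ at height $2^{j/2}$ bounds the sum over $\mathcal S^{(j)}$ by
\[
 2^{-j}\lambda_s\int_Eb_jw\lesssim2^{-j/2}\lambda_sw(E)+A^2e^{-2^{j/2}/(2A)}
 \lesssim2^{-j/2}\lambda_sw(E)+2^{-j}A^4 .
\]
Altogether $\lambda w(E)\lesssim B+\epsilon\lambda w(E)$. The last term is
absorbed if $\epsilon$ is small.
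\end{proof}

\subsection{Optimality}

\begin{thm}\label{thm:sharp}
\textup{(a)} Let $1\le p<\infty$. The operators $T^*$ are of weak type $(p,p)$
with respect to $w$, uniformly over all filtrations and multipliers, if and only
if $w\in A_p$.

\textup{(b)} Let $1<p<\infty$, and fix an infinite filtration whose knots are
dense in at least one direction. Suppose that
$\|T^*\|_{L^p(w)\to L^p(w)}\le C[w]_{A_p}^\gamma$ for all $\bar n$, all signs and
all $w\in A_p$. Then $\gamma\ge\max(1,1/(p-1))$.
\end{thm}
\begin{proof}
(a) Sufficiency is Theorem~\ref{thm:weights}. Conversely, the hypothesis applies
to the projector onto any tensor product spline space of order $k$. Given a
rectangle $U\subset I$, let $k_\delta$ knots coalesce at each endpoint of
$U^\delta$ that is interior to $I^\delta$. The B-splines converge boundedly and
almost everywhere to a basis of the piecewise polynomials. So the Gram matrices
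and their inverses converge. By Fatou's lemma, the orthogonal projector $\Pi_U$
onto the polynomials of order $k$ on $U$ satisfies the same weak type bound.

Its kernel satisfies $\Pi_U(x,x)\ge1/|U|$. By continuity and scaling, there is an
integer $m\ge2$, depending only on $k$, such that $\Pi_U(x,y)\ge1/(2|U|)$
whenever $|x_\delta-y_\delta|\le2|U^\delta|/m$ for all $\delta$. If the sides of
$R$ have lengths at most $2|I^\delta|/m$, choose $U\supset R$ with sides $m/2$
times as long. Then $\Pi_U(f\one_R)\gtrsim\av fR$ on $R$ for $f\ge0$, and so
\begin{equation}\label{eq:Ap}
 \av fR^{\,p}\,w(R)\le C\int_Rf^pw .
\end{equation}
Cut an arbitrary rectangle $R$ into $m^d$ congruent cells. Applying
\eqref{eq:Ap} to unions of two adjacent cells shows that each cell has
$w$-measure comparable to $w(R)$. Since $\av fR$ is at most the largest average
over a cell, \eqref{eq:Ap} holds for all $R$ with a larger constant. This is the
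$A_p$ condition.

(b) We use the method of \cite{LPR}. Suppose the knots are dense in direction
$1$. Take functions and weights that depend only on $x_1$, and signs that depend
only on $n$. The sign transforms $T$ of the univariate system, with one common
sign for its first $k_1$ polynomials, then have norm at most $C[w]_{A_p}^\gamma$.

Let $r\ge2p$. Choose $h\ge0$ of norm one in $L^{(r/p)'}$ with
$\|Tf\|_r^p=\int|Tf|^ph$. Rubio de Francia's iteration of the Hardy--Littlewood
maximal operator gives $w\ge h$ with $\|w\|_{(r/p)'}\le2$ and
$[w]_{A_p}\le[w]_{A_1}\lesssim r$. Hence $\|T\|_{L^r\to L^r}\le C'r^\gamma$.
Changing the signs of individual polynomials adds only a bounded amount.

The unconditional constant of any basis of $L^r$ is at least that of the Haar
system \cite{LP}, which is $r-1$ \cite{Bu84}. So $\gamma\ge1$. Finally, $T$ is
self-adjoint and $[w]_{A_p}=[\sigma]_{A_{p'}}^{p-1}$. The same argument for $p'$
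therefore gives $\gamma(p-1)\ge1$.
\end{proof}

\begin{remark}
For one particular filtration, Theorem~\ref{thm:weights} can admit many more
weights. Suppose, for instance, that $I$ is a cube and that at each time all
sides of all atoms are comparable. Then $[w]_{p,s}$ is bounded by a power of
$1+s$ times the usual characteristic over cubes. We do not determine the exact
class of weights for a single arbitrary filtration, and we do not claim that the
logarithm in \eqref{eq:weakintro} is optimal.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
It suffices to prove that, for all $f,g\ge0$,
\begin{equation}\label{eq:form}
 \int_I T^*f\cdot g\lesssim\max_s\rho^s\,\Sigma_s(f,g).
\end{equation}
Indeed, \eqref{eq:form} extends to signed $f$, with $|f|$ on the right. Let $h_j$
enumerate the finitely many functions
$\rho^s\sum_{S\in\mathcal S}\av{|f|}S\one_S$, where
$\mathcal S\subset\mathcal R_s$ is sparse and $s\le\bar n$. Larger $s$ give no new
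windows. By \eqref{eq:form}, for a suitable $C$ the convex set of vectors
$(\int(Ch_j-T^*f)g)_j$, $g\ge0$, does not meet the open negative orthant. A
separating functional provides the numbers $\theta_j$.

In this section, $X\preceq Y$ means $X\lesssim(1+s)^CY$ with $C$ depending only
on $d$.

\subsection{Reduction to fixed shifts}
Put $T_nf=\sum_m\varepsilon_{n,m}\langle f,f_{n,m}\rangle f_{n,m}$. Then
\begin{equation}\label{eq:blocks}
 T^*f\le\max_{n'}\Big|\sum_{n=1}^{n'}T_nf\Big|
 +2\max_{n\ge0}\sum_m|\langle f,f_{n,m}\rangle f_{n,m}| .
\end{equation}
By \eqref{eq:c}, $|c_ic_j|\lesssim q^{|i-j|}/|\conv(F_i,F_j)|$. Together with
\eqref{eq:loc}, this bounds the last term of \eqref{eq:blocks} by a constant
times $\sum_{\bz\in\mathbb Z^d}q^{|\bz|_1}M_{|\bz|_1+\bar k}f$. The polynomial
block $n=0$ contributes $\lesssim\av fI$ and is covered by the same bound.

Write $M_sf=\sum_R\av fR\one_{G_R}$ with disjoint sets $G_R\subset R$. Apply
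Lemma~\ref{lem:select} in each direction to the numbers $\av fR\int_{G_R}g$, and
then apply Lemma~\ref{lem:stop}. By \eqref{eq:stop},
\[
 \int M_sf\cdot g\preceq\sum_{S\in\mathcal S}K\av fS\int_Sg\preceq\Sigma_s(f,g).
\]
So the last term of \eqref{eq:blocks} satisfies \eqref{eq:form}.

For the first term, choose at each $x$ a maximizing index $n'(x)$, and split $I$
according to the sign of the sum. This reduces the problem to estimating
$\sum_n|\langle T_nf,g_n\rangle|$, where $g_n=g\one_E\one_{\{n'\ge n\}}$ for a
set $E$. We use only that $g\ge g_1\ge g_2\ge\dots\ge0$. The directions can be
treated separately, so from now on $n$ runs over the steps with $\delta(n)=1$.

Since $\int\phi_n=0$, we have $\phi_n=\sum_{u\ne0}q^{|u|}\psi_{n,u}$ with
\[
 \psi_{n,u}=q^{-|u|}c_{o+u}\Big(N_{o+u}-\frac{|F_{o+u}|}{|J_n|}N_o\Big).
\]
Each $\psi_{n,u}$ has mean zero. By \eqref{eq:e}, it is a combination of
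$N_{o+u}$ and $N_o$ with coefficients $\lesssim e_{n,u}$ and $\lesssim e_{n,0}$,
respectively.

Fix non-zero integers $u,v$ and $\bz\in\mathbb Z^{d-1}$, and put
$s=2\bar k+|u|+|v|+|\bz|_1$. Let $\mathcal L$ be the set of pairs $\ell=(n,\bi)$
for which the following objects are defined:
\begin{gather*}
 R'_\ell=\conv(F'_{n,\bi},F'_{n,\bi+\bz}),\qquad
 \widehat V_n=F_{\mu-k_1}\cup F_\mu\cup V_{n,u}\cup V_{n,v},\\
 Q_\ell=J_n\times R'_\ell,\qquad \widehat R_\ell=\widehat V_n\times R'_\ell,\\
 x_\ell=\frac1{|R'_\ell|}\,|\langle f,\psi_{n,u}\otimes N'_{n,\bi}\rangle|\,
 |\langle g_n,\psi_{n,v}\otimes N'_{n,\bi+\bz}\rangle| .
\end{gather*}
We write $n=n_\ell$. The rectangles $Q_\ell\subset\widehat R_\ell$ are
$(n,s)$-windows, and
\begin{equation}\label{eq:overlap}
 \sum_{\ell:\,n_\ell=n}\one_{R'_\ell}\le s^{d-1}.
\end{equation}
By \eqref{eq:loc},
$\sum_n|\langle T_nf,g_n\rangle|\lesssim
\sum_{u,v,\bz}q^{|u|+|v|+|\bz|_1}\sum_\ell x_\ell$. Since $\rho=q^{1/2}$,
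inequality \eqref{eq:form} follows from the next proposition.

\begin{prop}\label{prop:shift}
$\sum_{\ell\in\mathcal L}x_\ell\preceq\Sigma_s(f,g)$.
\end{prop}

By Lemma~\ref{lem:select}, we may assume that the families $(J_{n_\ell})$,
$(\widehat V_{n_\ell})$ and $(R'_\ell)$ are ordered.

\subsection{A Bessel inequality}

\begin{lem}\label{lem:bessel}
Let $S$ be a rectangle, $\lambda>0$, and let $(h_n)$ be a non-increasing sequence
of non-negative integrable functions. Let $\mathcal G\subset\mathcal L$. Assume
that every $\ell=(n,\bi)\in\mathcal G$ satisfies $\widehat R_\ell\subset S$, and
that $\av{h_n}{V\times R'_\ell}\le\lambda$ for all $(n,s)$-windows $V$ with
$J_n\subset V\subset\widehat V_n$. Then
\[
 \sum_{\ell\in\mathcal G}\frac1{|R'_\ell|}
 |\langle h_n,\psi_{n,u}\otimes N'_{n,\bi}\rangle|^2\preceq\lambda^2|S| .
\]
The same holds with $(v,\bi+\bz)$ in place of $(u,\bi)$.
\end{lem}
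\begin{proof}
Assume $\lambda=1$ and put $\nu_n(B)=\int_B(1+h_n)$. Apply
Lemma~\ref{lem:random} independently in each direction, and let $Z_n^\delta$ be
the resulting sets.

\textsc{Step 1:} \emph{A sum over splittings.} Fix an outcome. A \emph{splitting
at time $n$} is a rectangle in $S$, divided by the hyperplane $x_1=\tau_n$ into
two non-empty parts $B$ and $B^*$, with the following properties. Its side in
direction $\delta$ has endpoints in $Z_n^\delta$, and has at most $3s$ points of
$Z_n^\delta$ in its interior. Define the \emph{gain} of the splitting by
\begin{equation}\label{eq:gain}
\begin{aligned}
 \Gamma&=\frac{|B|^2}{\nu_n(B)}+\frac{|B^*|^2}{\nu_n(B^*)}
 -\frac{|B\cup B^*|^2}{\nu_n(B\cup B^*)}\\
 &=\frac{|B|^2|B^*|^2\big(\av{h_n}{B}-\av{h_n}{B^*}\big)^2}
 {\nu_n(B)\,\nu_n(B^*)\,\nu_n(B\cup B^*)} .
\end{aligned}
\end{equation}
We claim that the gains of all splittings at all times add up to $\preceq|S|$.

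Mark the points of the sets $Z^\delta_{\bar n}$ independently with probability
$1/(3s)$. Keep a splitting at time $n$ if $\tau_n$ and the endpoints of its sides
are marked, while the other points of $Z_n^\delta$ interior to its sides are not.
This has probability $\gtrsim s^{-2d-1}$. Two different kept splittings at the
same time are disjoint. A later kept splitting is either disjoint from an earlier
one or lies in one of its two parts. Here we use that the sets $Z_n^\delta$
increase and that $\tau_n\notin Z^1_{n-1}$.

For a finite partition $\mathcal P$ of $S$, the quantity
$\sum_{B\in\mathcal P}|B|^2/\nu_n(B)$ lies in $[0,|S|]$. It does not decrease
when $\mathcal P$ is refined, by the Cauchy--Schwarz inequality. Nor does it
decrease when $n$ increases. Start from $\mathcal P=\{S\}$ and go through the kept
splittings in order of time. Each lies in one member of the current partition.
Cut it out of that member, and then divide it into its two parts. This increases
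the quantity by at least $\Gamma$. So the kept gains add up to at most $|S|$, and
averaging over the marks proves the claim.

Let $\Gamma_\ell$ be the total gain of the splittings at time $n_\ell$ that lie in
$\widehat R_\ell$. By the claim and \eqref{eq:overlap},
\begin{equation}\label{eq:gammasum}
 \sum_{\ell\in\mathcal G}\Gamma_\ell\preceq|S| .
\end{equation}

\textsc{Step 2:} \emph{One coefficient.} Fix $\ell\in\mathcal G$ and drop the
indices $n,\ell$ from $J,\tau,h,\nu,R'$. Call a rectangle $A\subset R'$
\emph{large} if the endpoints of its sides lie in the sets $Z_n^\delta$ and each
side is at least half as long as the corresponding side of $R'$. Let $A$ be
large, and let $V$ be a window with $J\subset V\subset\widehat V_n$. Let
$U\subset V$ be an interval between $\tau$ and another point of $Z_n^1$. Of
$F_{\mu-k_1}$ and $F_\mu$, let $U^*$ be the one on the opposite side of $\tau$.

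By Lemma~\ref{lem:random}, $U\times A$ and $U^*\times A$ form a splitting in
$\widehat R_\ell$. Lemma~\ref{lem:phi} gives $|U^*|\ge|J|/2$. The hypothesis,
applied to $V$ and to $U^*\cup J$, therefore gives
\[
 \nu(U\times A)\le2|V||R'|,\qquad \nu(U^*\times A)\le6|U^*||R'| .
\]
Also $|A|\gtrsim|R'|$ and $|U^*|/(|V|+|U^*|)\ge|J|/(3|V|)$. Inserting these
bounds in \eqref{eq:gain}, we get
\begin{equation}\label{eq:onegain}
 \frac{|J|^{1/2}|U|}{|V|}\,|R'|^{1/2}\,
 \big|\av h{U\times A}-\av h{U^*\times A}\big|\lesssim\Gamma_\ell^{1/2}.
\end{equation}
The choice $U=F_{\mu-k_1}$, $V=U\cup J$ shows that
\[
 |J|^{1/2}|R'|^{1/2}\big|\av h{F_{\mu-k_1}\times A}-\av h{F_\mu\times A}\big|
 \lesssim\Gamma_\ell^{1/2}.
\]
So \eqref{eq:onegain} holds with $F_\mu$ in place of $U^*$, on whichever side of
$\tau$ the interval $U$ lies. Let $\bar h(x')$ be the average of $h(\cdot,x')$
over $F_\mu$. We have shown that
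\begin{equation}\label{eq:box}
 \frac{|J|^{1/2}}{|V|}\Big|\int_{U\times A}(h-\bar h)\Big|
 \lesssim|R'|^{1/2}\Gamma_\ell^{1/2}.
\end{equation}

Now \eqref{eq:box} extends to all rectangles in $V\times R'$ whose sides have
endpoints in the sets $Z_n^\delta$. In direction $1$, the indicator of such a
side is a signed sum of at most two indicators of intervals $U$ as above. In
another direction, let $[t,t')$ be the side of $R'$. For any $\xi$ in its
closure, one of $[t,\xi)$ and $[\xi,t')$ has at least half its length. So the
indicator of $[\xi,\xi')$ is a signed sum of at most four indicators of intervals
that are long enough.

Since $\psi_{n,u}$ has mean zero, $h$ may be replaced by $h-\bar h$ in the
coefficient. Write the B-splines as expectations by Lemma~\ref{lem:random}. Use
\eqref{eq:e} and the extended form of \eqref{eq:box}, with $V=V_{n,u}$ for
$N_{o+u}$ and with $V=J$ for $N_o$. This gives
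\[
 |\langle h,\psi_{n,u}\otimes N'_{n,\bi}\rangle|
 \lesssim|R'|^{1/2}\,\mathbb E\,\Gamma_\ell^{1/2}.
\]
Square, apply Jensen's inequality and sum with \eqref{eq:gammasum}. The proof for
$(v,\bi+\bz)$ is identical.
\end{proof}

\subsection{The good indices}
Apply Lemma~\ref{lem:stop} to the rectangles $\widehat R_\ell$, obtaining
$\mathcal S$ and $(\mathcal L_S)$. Call $\ell\in\mathcal L_S$ \emph{good} if
$Q_\ell\not\subset\Omega_S$, and \emph{bad} otherwise. By \eqref{eq:stop},
Lemma~\ref{lem:bessel} applies to the good indices in $\mathcal L_S$. We use it
with $h_n=f$, $\lambda=K\av fS$, and with $h_n=g_n$, $\lambda=K\av gS$. If one of
these averages is zero, the terms vanish. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:good}
 \sum_{\ell\text{ good}}x_\ell\preceq\sum_{S\in\mathcal S}|S|\av fS\av gS
 \le\Sigma_s(f,g).
\end{equation}

\subsection{The bad indices}
Let $\mathcal B$ be the set of bad indices. We first show that it satisfies a
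packing condition.

\begin{lem}\label{lem:bad}
Every $\mathcal B'\subset\mathcal B$ satisfies
$\sum_{\ell\in\mathcal B'}|Q_\ell|\preceq|\bigcup_{\ell\in\mathcal B'}Q_\ell|$.
\end{lem}
\begin{proof}
For $\ell_0\in\mathcal L$, let $\mathcal D(\ell_0)$ be the set of $\ell$ with
$n_\ell\ge n_{\ell_0}$ and $Q_\ell\subset Q_{\ell_0}$. The family $(Q_\ell)$ is
ordered. Repeatedly picking an earliest remaining index therefore covers
$\mathcal B'$ by sets $\mathcal D(\ell_0)$, with $\ell_0\in\mathcal B'$ and
disjoint $Q_{\ell_0}$. So it suffices to bound the sum over
$\mathcal B'\cap\mathcal D(\ell_0)$ by $|Q_{\ell_0}|$, in the sense of $\preceq$.

If $\ell\in\mathcal D(\ell_0)$ and $\widehat R_\ell\not\subset Q_{\ell_0}$, then
$\widehat V_{n_\ell}$ has an endpoint of $J_{n_{\ell_0}}$ in its interior. Apply
Lemma~\ref{lem:pack} at both endpoints with $\eta=|J_{n_{\ell_0}}|$, and use
\eqref{eq:overlap}. This gives
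\begin{equation}\label{eq:boundary}
 \sum_{\ell\in\mathcal D(\ell_0):\ \widehat R_\ell\not\subset Q_{\ell_0}}|Q_\ell|
 \preceq|Q_{\ell_0}| .
\end{equation}
If $\ell_0$ and $\ell$ are bad indices in the same $\mathcal L_S$, then
$Q_{\ell_0}\subset\Omega_S$ and $\widehat R_\ell\not\subset\Omega_S$. Thus
\eqref{eq:boundary} already proves the lemma when
$\mathcal B'\subset\mathcal L_S$.

In general, it remains to treat the $\ell\in\mathcal B'$ with
$\widehat R_\ell\subset Q_{\ell_0}$. Let $R$ be maximal among these rectangles
$\widehat R_\ell$. An index with $\widehat R_\ell\subset R$ belongs to
$\mathcal L_S$, where either $S\subset R$ or $S$ is the smallest member of
$\mathcal S$ containing $R$. By the case already proved, these indices contribute
\[
 \preceq|R|+\sum_{S\in\mathcal S,\ S\subset R}|S|\le3|R| .
\]
The maximal rectangles $R$ are disjoint subsets of $Q_{\ell_0}$, so the lemma
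follows.
\end{proof}

On $\mathcal B$ we no longer need cancellation. Up to a constant, $x_\ell$ is at
most the sum of the four terms
\[
 y_\ell=\frac{e_{n,u'}\,e_{n,v'}}{|R'_\ell|}\,
 \langle f,N_{o+u'}\otimes\one_{R'_\ell}\rangle\,
 \langle g,N_{o+v'}\otimes\one_{R'_\ell}\rangle,
 \qquad u'\in\{0,u\},\ v'\in\{0,v\}.
\]
Fix $u',v'$. This expression is symmetric in $(f,u')$ and $(g,v')$, so we may
restrict to the indices with $|V_{n,u'}|\le|V_{n,v'}|$. Put $V_\ell=V_{n,u'}$ and
$W_\ell=V_{n,u'}\cup V_{n,v'}$. By Lemma~\ref{lem:select}, applied to the numbers
$y_\ell$, we may also assume that $(W_\ell)$ is ordered.

Apply Lemma~\ref{lem:stop} to the rectangles $W_\ell\times R'_\ell$. We obtain a
new sparse family $\mathcal S'$ and a partition
$(\mathcal B_S)_{S\in\mathcal S'}$ of the indices under consideration. For
$\ell\in\mathcal B_S$, \eqref{eq:stop} gives
\begin{equation}\label{eq:omega}
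 y_\ell\le K\av gS\int_Sf\omega_\ell,\qquad
 \omega_\ell:=e_{n,u'}e_{n,v'}|W_\ell|\,N_{o+u'}\otimes\one_{R'_\ell}.
\end{equation}
We will show that
\begin{equation}\label{eq:last}
 \sum_{\ell\in\mathcal B_S}\int_Sf\omega_\ell\preceq\int_Sf .
\end{equation}

\textsc{Case 1:} $|W_\ell|\le2|V_\ell|$ or
$V_\ell\times R'_\ell\not\subset\Omega_S$. In either situation \eqref{eq:stop}
gives $\av f{V_\ell\times R'_\ell}\le2K\av fS$. Since $|W_\ell|\le2|V_{n,v'}|$,
inequality \eqref{eq:e} gives
$\omega_\ell\lesssim|J_n||V_\ell|^{-1}\one_{V_\ell\times R'_\ell}$. Hence
$\int f\omega_\ell\preceq\av fS|Q_\ell|$. By Lemma~\ref{lem:bad}, these indices
contribute $\preceq\av fS|S|$ to \eqref{eq:last}.

\textsc{Case 2:} $|W_\ell|>2|V_\ell|$ and $V_\ell\times R'_\ell\subset\Omega_S$.
The interval $V_{n,v'}$ extends $J_n$ on one side only, so
$W_\ell\setminus V_\ell$ lies on one side of $V_\ell$. By symmetry, we consider
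the indices for which it lies on the left.

Fix a point $y=(y_1,y')$. Among these indices, consider those with
$y\in V_\ell\times R'_\ell$, and let $\ell^*$ be one with the largest time. We
claim that the left endpoint of each such $V_\ell$ lies in the interior of
$W_{\ell^*}$. Otherwise $V_\ell$ would cover the part of $W_{\ell^*}$ to the left
of $y_1$, while $V_{\ell^*}$ covers the rest. The family $(R'_\ell)$ is ordered,
so $R'_{\ell^*}\subset R'_\ell$. We would obtain
\[
 W_{\ell^*}\times R'_{\ell^*}\subset
 (V_\ell\times R'_\ell)\cup(V_{\ell^*}\times R'_{\ell^*})\subset\Omega_S ,
\]
which contradicts $\ell^*\in\mathcal B_S$.

These left endpoints are knots at time $n_{\ell^*}$, so they take at most $s$
values $t$. Apply Lemma~\ref{lem:chain} for each $t$, and use
\eqref{eq:overlap}. We find that the sum of $\omega_\ell(y)$ over the indices in
Case~2 is $\preceq1$ for almost every $y$. This proves \eqref{eq:last}.

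By \eqref{eq:omega} and \eqref{eq:last},
\[
 \sum_{\ell\in\mathcal B}x_\ell\preceq\Sigma_s(f,g).
\]
Together with \eqref{eq:good}, this proves Proposition~\ref{prop:shift}, and with
it Theorem~\ref{thm:main}. \qed

\end{document}
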